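\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Stability in the stochastic Pr\'ekopa-Leindler inequality]{Sharp stability in the stochastic Pr\'ekopa-Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pivovarov and Rebollo Bueno derived the Pr\'ekopa-Leindler inequality for log-concave functions from a stochastic dominance between random approximations of the functions and of their rearrangements. We determine the cases of equality in this dominance, for all integrable functions and all power means. For a class that contains the log-concave functions, and in dimensions $n\ge2$, we strengthen the dominance by a term that is quadratic in the $L^1$ distance to the extremizers. This exponent is optimal. The method also gives the optimal stability exponent $(n+3)/2$ in Groemer's inequality for random polytopes.
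\end{abstract}

\maketitle

\section{Introduction}

Among compact sets of given volumes in $\R^n$, balls have the smallest Minkowski sum:
\[
|K+L|\ge|K^*+L^*|,
\]
where $K^*$ is the centered ball with the volume of $K$. For convex bodies, this form of the Brunn-Minkowski inequality is already visible in finite samples. Let $[K]_N$ be the convex hull of $N$ independent uniform points in $K$. Paouris and Pivovarov \cite{PP12,PP17} proved that $|[K]_N+[L]_M|$ stochastically dominates $|[K^*]_N+[L^*]_M|$. This extends Groemer's inequality \cite{Gro}
\begin{equation}\label{groemer}
\E|[K]_N|^p\ge\E|[K^*]_N|^p\qquad(N\ge n+1,\ p\ge1),
\end{equation}
in which equality holds only for ellipsoids.

Pivovarov and Rebollo Bueno \cite{PRB1,PRB2} carried these ideas over to functions. Throughout, $f$ and $g$ are non-negative Borel functions on $\R^n$ with finite positive integrals, and $f^*,g^*$ are their symmetric decreasing rearrangements. For positive numbers $z_i$ and a probability vector $q$, let $M_s(z;q)=(\sum q_iz_i^s)^{1/s}$, the cases $s=0,\pm\infty$ being defined as limits. Fix $s\in[-\infty,\infty]$ and $0<\lambda<1$. Choose $(X_i,Z_i)$, $i\le N$, independently and uniformly in $G_f=\{(x,z):0<z<f(x)\}$, and put
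\begin{align*}
[f]_N(v)&=\sup\bigl\{M_s(Z;q):v=\textstyle\sum q_iX_i\bigr\},\\
(f\star g)(v)&=\sup\bigl\{M_s(f(x),g(y);\lambda,1-\lambda):v=\lambda x+(1-\lambda)y,\ f(x)g(y)>0\bigr\},
\end{align*}
with $\sup\emptyset=0$. For $s=0$, $[f]_N$ is the log-concave envelope of the sample and $\star$ is the sup-convolution of the Pr\'ekopa-Leindler inequality. Using independent samples for $f$ and $g$, set
\[
I(f,g)=\int_{\R^n}[f]_N\star[g]_M .
\]
The main theorem of \cite{PRB1} states that, for $s=0$, log-concave $f,g$ and $N,M>n+1$,
\begin{equation}\label{PRB}
\Pro\bigl(I(f,g)>\alpha\bigr)\ge\Pro\bigl(I(f^*,g^*)>\alpha\bigr)\qquad(\alpha>0).
\end{equation}
In the limit $N,M\to\infty$ this gives the rearranged Pr\'ekopa-Leindler inequality $\int f\star g\ge\int f^*\star g^*$ of \cite{Mel} for such functions. Inequality \eqref{PRB} was extended to $s$-concave functions, $-1/n<s<\infty$, in \cite{PRB2}. Mar\'in Sola \cite{MS} treated quermassintegrals and polar projection bodies of $[f]_N$, and noted that concavity serves to make $[f]_N$ converge to $f$ and is not needed to define the model.

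To our knowledge, neither the equality cases of \eqref{PRB} nor any lower bound for the gap between its two sides has been found. We first settle the question of equality.

\begin{Th}\label{thm:eq}
Let $s\in[-\infty,\infty]$, $N,M\ge2$ and $N+M\ge n+2$. Then \eqref{PRB} holds for all $f$ and $g$. It is an equality for every $\alpha>0$ if and only if
\[
f(Ax+b_1)=f^*(x),\qquad g(Ax+b_2)=g^*(x)\qquad\text{a.e.}
\]
for some $b_1,b_2\in\R^n$ and some matrix $A$ with $|\det A|=1$.
\end{Th}

The inequality in this generality follows from the methods of \cite{PP12,PRB2,MS}; the characterization is the new part. Its range is the largest possible, since $I\equiv0$ if $N+M\le n+1$, and $I$ does not depend on $X_1$ if $N=1$.

The distance to the extremizers is thus measured by
\[
\mathcal A(f,g)=\inf_{|\det A|=1,\ b_1,b_2}\Bigl(\|f(A\cdot+b_1)-f^*\|_1+\|g(A\cdot+b_2)-g^*\|_1\Bigr).
\]
For $\Lambda\ge1$, let $\mathcal F_\Lambda$ be the class of $f$ with
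\[
\int f\ge1/\Lambda\qquad\text{and}\qquad f^*(x)\le\phi_\Lambda(x):=\Lambda e^{-|x|/\Lambda}.
\]
These conditions involve only the volumes of the level sets of $f$. Every log-concave $f$, and the indicator of every Borel set of finite positive measure, lies in some $\mathcal F_\Lambda$. Our main result is the following strengthening of \eqref{PRB}.

\begin{Th}\label{thm:stab}
Let $n\ge2$, $N,M\ge n+1$ and $f,g\in\mathcal F_\Lambda$. If $s=0$, there is $\alpha>0$ such that
\begin{equation}\label{kolm}
\Pro\bigl(I(f,g)>\alpha\bigr)\ge\Pro\bigl(I(f^*,g^*)>\alpha\bigr)+c\,\mathcal A(f,g)^2 .
\end{equation}
For every $s\in[0,\infty]$ and $p\ge1$,
\begin{equation}\label{mom}
\E\, I(f,g)^p\ge\E\, I(f^*,g^*)^p+c\,\mathcal A(f,g)^2 .
\end{equation}
Here $c>0$ depends only on $n,N,M,\lambda,\Lambda$ and, in \eqref{mom}, on $p$.
\end{Th}

Both theorems come from a weighted quadratic estimate, Theorem \ref{thm:weighted}, which holds for all $n$, all $s$ and all integrable functions. The next statement shows that the form of \eqref{kolm} cannot be improved in three respects.

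\begin{Prop}\label{prop:sharp}
Let $s=0$ and $N,M\ge n+1$.
\begin{itemize}
\item[(a)] For $n\ge2$, the exponent $2$ in Theorem \ref{thm:stab} cannot be lowered, even for log-concave $f,g$ with fixed $f^*,g^*$.
\item[(b)] The level $\alpha$ cannot be prescribed arbitrarily. For $n\ge2$ there are log-concave $f,g$ with $\mathcal A(f,g)>0$, and a level $\alpha$ at which the two sides of \eqref{PRB} are equal and lie in $(0,1)$.
\item[(c)] Theorem \ref{thm:stab} fails for $n=1$.
\end{itemize}
\end{Prop}

We do not describe the set of levels at which \eqref{kolm} holds, and we do not track the dependence of $c$ on $N$ and $M$.

The proofs of Theorems \ref{thm:eq} and \ref{thm:stab} apply equally to $\int[f]_N$ for a single function, and to random polytopes. For simplices ($N=n+1$), Ambrus and B\"or\"oczky \cite{AB} proved stability of \eqref{groemer} in the Banach-Mazur distance $d_{\rm BM}$ to the unit ball $B$. Their exponent is $n+3$ in general and $(n+3)/2$ for centrally symmetric bodies. We obtain the latter for all bodies and all $N$.

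\begin{Th}\label{thm:body}
Let $n\ge2$, $N\ge n+1$ and $p\ge1$. There is $c=c(n,N,p)>0$ such that every convex body $K\subseteq\R^n$ satisfies
\[
\E|[K]_N|^p\ge\Bigl(1+c\,\bigl(d_{\rm BM}(K,B)-1\bigr)^{(n+3)/2}\Bigr)\E|[K^*]_N|^p .
\]
The exponent $(n+3)/2$ is optimal.
\end{Th}

Sharp stability is known for the deterministic Pr\'ekopa-Leindler inequality \cite{FHT}. That deficit vanishes whenever $f=g$ is log-concave, so it does not measure $\mathcal A$. Closer to our results are the quadratic estimates of Christ \cite{Chr17} and Christ and O'Neill \cite{CO} for the Riesz-Sobolev and Rogers-Brascamp-Lieb-Luttinger functionals of sets, which rest on an analysis of the second variation.

Our route is different. We introduce an auxiliary functional for which stability is elementary, and show that one Steiner symmetrization changes it by at most a constant times the change in $\E I^p$. This comparison is linear, so it can be summed along any sequence of symmetrizations with no loss in the exponent.

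\section{Preliminaries}

Sets and functions that agree almost everywhere are identified. The function $f^*$ is determined by $\{f^*>z\}=\{f>z\}^*$. Given a unit vector $\theta$, we write points as $(y,t)=y+t\theta$ with $y\in\theta^\perp$; for $n=1$, $\theta^\perp$ is a point of mass one. The Steiner symmetral $S_\theta f$ is obtained by rearranging $f(y,\cdot)$ for each $y$.

For every $\varepsilon>0$, finitely many Steiner symmetrizations bring $f$ within $\varepsilon$ of $f^*$ in $L^1$; see \cite{BLL,Vol}. Since $S_\theta$ is a contraction in $L^1$ that fixes $f^*$, we can treat several functions one after another. Hence one finite sequence of directions serves for any finite family.

We use the inequality of Rogers \cite{Rog} and Brascamp, Lieb and Luttinger \cite{BLL} in Christ's form \cite{Chr84}.

\begin{Th}\label{RBLL}
If $K\subseteq\R^d$ is closed, convex and origin-symmetric, and $E_1,\dots,E_d\subseteq\R$ have finite measure, then
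\[
|K\cap(E_1\times\dots\times E_d)|\le|K\cap(E_1^*\times\dots\times E_d^*)|.
\]
\end{Th}

\section{Random functions and Steiner convexity}\label{sec:model}

To treat one and two functions together, let $\ff=(f_1,\dots,f_k)$. Partition $\{1,\dots,d\}$ into blocks $J_1,\dots,J_k$, and let $j(i)$ be the block of $i$. We always assume
\begin{equation}\label{sizes}
\#J_j\ge2\quad\text{for all }j,\qquad d\ge n+k .
\end{equation}
Fix $\lambda_j>0$ with sum one, and set
\[
Q=\Bigl\{q\in[0,1]^d:\sum_{i\in J_j}q_i=\lambda_j\text{ for all }j\Bigr\},\qquad Q_\tau(z)=\{q\in Q:M_s(z;q)>\tau\}.
\]
The sets $Q_\tau(z)$ are convex for every $s$. For $x=(x_1,\dots,x_d)\in(\R^n)^d$ write $xq=\sum q_ix_i$, and define
\begin{equation}\label{F}
F(x,z)=\int_0^\infty|xQ_\tau(z)|\,d\tau .
\end{equation}
We also allow $F(x,z)=|xQ|$, which we call the \emph{geometric case}. Let $I(\ff)=F(X,Z)$, where the $(X_i,Z_i)$ are independent and uniform in $G_{f_{j(i)}}$.

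For blocks of sizes $N,M$ and weights $\lambda,1-\lambda$, we have $XQ_\tau(Z)=\{[f]_N\star[g]_M>\tau\}$, so $I(\ff)=I(f,g)$. In the geometric case with $k=1$ and $d=N$, we have $I(\ind_K)=|[K]_N|$.

Let $\mathcal G$ be the group of tuples $T=(T_1,\dots,T_k)$ with $T_jx=Ax+b_j$ and $|\det A|=1$. A \emph{difference} of $x$ is a vector $x_i-x_l$ with $i,l$ in the same block. Let $V(x)$ be the maximum of $|\det(v_1,\dots,v_n)|$ over all $n$-tuples of differences. Put $\kappa(z)=z+1/z$ if $s<0$, and $\kappa(z)=1+z+\log_+(1/z)$ if $s\ge0$ or in the geometric case.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $n$, $d$, the $\lambda_j$, $p$ and $\Lambda$. Part (a) of the next lemma is the convexity principle of Rogers and Shephard \cite{RS}, as used in \cite{PP12,PRB2}.

\begin{Lemma}\label{lem:F}
{\rm(a)} For fixed $z$ and $y_i\in\theta^\perp$, the function $t\mapsto F((y_i+t_i\theta)_i,z)$ is a seminorm on $\R^d$.

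{\rm(b)} $F((T_{j(i)}x_i)_i,z)=F(x,z)$ for $T\in\mathcal G$.

{\rm(c)} $F(x,z)\le C(1+\max_l z_l)V(x)$. If $0<\zeta\le1$ and $z_l\ge\zeta$ for all $l\ne i$, then $F(x,z)\ge c\,\zeta\,V(x)/\kappa(z_i)$.
\end{Lemma}

\begin{proof}
For convex $Q'\subseteq Q$, Fubini's theorem gives
\[
|(y+t\theta)Q'|=\int_{yQ'}\sup\{\langle q-q',t\rangle:q,q'\in Q',\ yq=yq'=v\}\,dv .
\]
This is a seminorm in $t$, and (a) follows. In (b), each set $xQ'$ is mapped by $A$ and translated by $\sum\lambda_jb_j$.

For (c), let $v_1,\dots,v_n$ realize $V(x)$. If $V(x)=0$, then $xQ$ lies in a hyperplane. Otherwise, by Cramer's rule, every difference lies in $\sum[-v_l,v_l]$, and hence so does a translate of $xQ$. By convexity, $xQ$ contains a translate of $n^{-1}(\min\lambda_j)\sum[0,v_l]$. Thus $cV(x)\le|xQ|\le2^nV(x)$. Since $\min z_l\le M_s\le\max z_l$, only the lower bound for $s\ge0$ remains.

Let $\sigma=1/\kappa(z_i)$, take $i'\ne i$ in the block of $i$, and form $\tilde x$ by replacing $x_i$ with $x_{i'}+\sigma(x_i-x_{i'})$. Every point of $\tilde xQ$ is $xq$ for some $q\in Q$ with $q_i\le\sigma$. For such $q$,
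\[
M_s(z;q)\ge M_0(z;q)\ge\zeta\min(z_i,1)^\sigma\ge\zeta/e .
\]
So $F(x,z)\ge c\zeta V(\tilde x)$. Up to a factor $2^n$, $V$ can be computed using only differences from one base point in each block. Taking $x_{i'}$ as a base point gives $V(\tilde x)\ge2^{-n}\sigma V(x)$.
\end{proof}

Fix $\theta$. For $\xi=(y,z)\in\theta^\perp\times(0,\infty)$, define
\[
E_j(\xi)=\{t:f_j(y,t)>z\},\qquad\ell_j(\xi)=\tfrac12|E_j(\xi)|,\qquad d\mu_j=\frac{2\ell_j\,dy\,dz}{\|f_j\|_1}.
\]
A sample can be drawn in two stages. First draw $\omega=(\xi_1,\dots,\xi_d)$ from the probability measure $\mu=\bigotimes_i\mu_{j(i)}$. Then draw the vector $Y$ of $t$-coordinates uniformly from $\prod E_{j(i)}(\xi_i)$. For $S_\theta\ff$ the first stage is the same, and $Y$ is replaced by a uniform vector $U$ in $\prod E_{j(i)}(\xi_i)^*$. If $\Phi_\omega$ is the seminorm in Lemma \ref{lem:F}(a), Theorem \ref{RBLL} gives
\begin{equation}\label{fiber}
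\Pro(\Phi_\omega(Y)>\alpha)\ge\Pro(\Phi_\omega(U)>\alpha).
\end{equation}

\begin{Prop}\label{prop:dom}
For all $\ff$, $\theta$ and $\alpha>0$,
\[
\Pro(I(\ff)>\alpha)\ge\Pro(I(S_\theta\ff)>\alpha)\ge\Pro(I(\ff^*)>\alpha).
\]
\end{Prop}

\begin{proof}
Integrating \eqref{fiber} gives the first inequality. The second follows by iteration, because comparing the samples in total variation gives
\begin{equation}\label{TV}
|\Pro(I(\ff)>\alpha)-\Pro(I(\mathbf g)>\alpha)|\le2d\max_j\frac{\|f_j-g_j\|_1}{\|f_j\|_1}.\qedhere
\end{equation}
\end{proof}

We write $\Delta(\alpha)=\Pro(I(\ff)>\alpha)-\Pro(I(\ff^*)>\alpha)$. Fix $p\ge1$. Whenever $I(\ff)$ dominates $I(\mathbf g)$, define
\[
D(\ff,\mathbf g)=\int_0^\infty p\alpha^{p-1}\bigl[\Pro(I(\ff)>\alpha)-\Pro(I(\mathbf g)>\alpha)\bigr]d\alpha\in[0,\infty].
\]
This equals $\E I(\ff)^p-\E I(\mathbf g)^p$ if the second moment in the difference is finite. By \eqref{fiber} and Tonelli's theorem,
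\begin{equation}\label{delta}
D(\ff,S_\theta\ff)=\int\delta\,d\mu,\qquad\delta(\omega)=\E\Phi_\omega(Y)^p-\E\Phi_\omega(U)^p\ge0 .
\end{equation}

\section{Rearrangements on the line}

In this section we bound $\delta(\omega)$ from below. Constants depend only on $d$ and $p$.

Let $E\subseteq\R$ have measure $2\ell\in(0,\infty)$. For $|u|<\ell$, write
\[
\inf\{t:|E\cap(-\infty,t]|\ge\ell+u\}=m+u+h(u),\qquad h(0)=0 .
\]
We call $m$ the median of $E$. The function $h$ is non-decreasing, because $t\mapsto|E\cap(-\infty,t]|$ is $1$-Lipschitz. If $U$ is uniform in $(-\ell,\ell)$, then $m+U+h(U)$ is uniform in $E$. We measure how far $E$ is from an interval by the translation invariant quantity
\[
\gamma(E)=\E\bigl[|h(U)|\min(|U|+|h(U)|,1)\bigr].
\]
For sets $E_1,\dots,E_d$ with data $\ell_i,m_i,h_i$ and independent $U_i$, put $m=(m_i)$, $U=(U_i)$ and $Y=(m_i+U_i+h_i(U_i))_i$. The first lemma separates the effect of the medians from that of the $h_i$.

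\begin{Lemma}\label{lem:dec}
Let $H:\R^d\to[0,\infty)$ be even and convex, and let $H_i(a)=\E H(U+(a-U_i)e_i)$. Then
\[
\E H(Y)\ge\E H_i\bigl(|U_i|+\tfrac12|h_i(U_i)|\bigr)\qquad\text{and}\qquad\E H(Y)\ge\E H\Bigl(U+\frac m{2d+1}\Bigr).
\]
\end{Lemma}

\begin{proof}
Each $H_i$ is even and convex. Let $Y'$ be $Y$ with $-U$ in place of $U$. It has the law of $Y$, so $\E H(Y)\ge\E H((Y-Y')/2)$. The coordinates of $(Y-Y')/2$ are $\epsilon_la_l$, where $\epsilon_l$ is the sign of $U_l$ and
\[
a_l=|U_l|+\tfrac12\bigl(|h_l(U_l)|+|h_l(-U_l)|\bigr)
\]
depends only on $|U_l|$. The average of $H((\epsilon_la_l)_l)$ over the signs is even and convex in each $a_l$, and so it is non-decreasing in $a_l\ge0$. Lowering $a_l$ to $|U_l|$ for $l\ne i$ gives $\E H(Y)\ge\E H_i(a_i)$. This implies the first inequality.

In particular, $\E H(U-\frac12h_i(U_i)e_i)\le\E H(Y)$ for every $i$. The second inequality now follows from convexity and the identity
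\[
U+\frac m{2d+1}=\frac1{2d+1}\Bigl(Y+2\sum_{i=1}^d\bigl(U-\tfrac12h_i(U_i)e_i\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:growth}
Let $0<\beta\le1$, and let $\Phi\le\beta^{-1}|\cdot|$ be a seminorm on $\R^d$. Let $W$ be a bounded symmetric random vector with density at least $\sigma$ on the centered ball of radius $\beta$. If $\Phi(v)\ge\beta|v|$, then
\[
\E\Phi(W+v)^p-\E\Phi(W)^p\ge c\,\sigma\beta^C\min(|v|^2,|v|).
\]
\end{Lemma}

\begin{proof}
Let $H=\Phi^p$, and assume $v=\tau e$ with $|e|=1$, $\tau>0$. By symmetry, the left side is $\frac12\E[H(W+v)+H(W-v)-2H(W)]$. The integrand is non-negative, so we may restrict it to the cylinder of points $y+te$ with $y\perp e$, $|y|\le\beta^3/32$ and $|t|\le\beta/2$.

Fix such a $y$. Then $\Phi(y)\le\beta^2/32$ and $\Phi(y\pm\beta e/4)\ge\beta^2/8$. Hence the convex function $\chi(t)=H(y+te)$ satisfies $\pm\chi'(\pm t)\ge c\beta^{2p}$ for $t\ge\beta/4$. So $G(u)=\int_{-\beta/2}^{\beta/2}\chi(t+u)\,dt$ is convex, with $G''\ge c\beta^{2p}$ on $[-\beta/4,\beta/4]$. It follows that
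\[
G(\tau)+G(-\tau)-2G(0)\ge c\beta^{2p}\tau\min(\tau,\beta/4).
\]
Integration in $y$ finishes the proof.
\end{proof}

In the next proposition, one of the sets may have any length.

\begin{Prop}\label{prop:line}
Fix an index $i$ and $0<\beta\le1$. Let $L\subseteq\R^d$ be a subspace that contains the indicator vector $\ind_J$ of some set $J\ni i$. Suppose that $\Phi$ is a seminorm and
\[
\beta\dist(\cdot,L)\le\Phi\le\beta^{-1}\dist(\cdot,L),\qquad\Phi(e_i)\ge\beta,\qquad\beta\le\ell_l\le\beta^{-1}\quad(l\ne i).
\]
Then $\delta=\E\Phi(Y)^p-\E\Phi(U)^p$ satisfies
\[
\frac{\min(\dist(m,L)^2,1)}{1+\ell_i}+\gamma(E_i)\le C\beta^{-C}\delta .
\]
\end{Prop}

\begin{proof}
Let $H=\Phi^p$, and let $U_0$ be uniform in $[-1,1]$ and independent of $U$. Adding $U_0\ind_J$ to the argument of $H$ does not change its value. For $|u|\le\beta/3$, the vector $W_u=U+(u-U_i)e_i+U_0\ind_J$ has density at least $(\beta/2)^d$ on $[-\beta/3,\beta/3]^d$. Conditioning on $U_i$, we see that $U+U_0\ind_J$ has density at least $c\beta^{d+1}/(1+\ell_i)$ on this cube.

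Apply Lemma \ref{lem:growth} to $U+U_0\ind_J$, with $\beta/3$ in place of $\beta$ and with $v$ the component of $m/(2d+1)$ orthogonal to $L$. The second inequality of Lemma \ref{lem:dec} then gives the bound for the first term.

Next apply Lemma \ref{lem:growth} to $W_0$ and $v=ae_i$, $a>0$. It gives $H_i(a)-H_i(0)\ge c\beta^C\min(a^2,a)$, and so $H_i'(a)\ge c\beta^C\min(a,1)$ by convexity. Since $\E H(U)=\E H_i(|U_i|)$, the first inequality of Lemma \ref{lem:dec} yields
\[
\delta\ge c\beta^C\,\E\int_{|U_i|}^{|U_i|+|h_i(U_i)|/2}\min(a,1)\,da\ge c\beta^C\gamma(E_i).\qedhere
\]
\end{proof}

The same two quantities control the effect of rearrangement on a Gaussian weight.

\begin{Lemma}\label{lem:gauss}
Let $\rho\ge1$ and $\varphi(t)=e^{-t^2/\rho^2}$. For a set $E$ with half-length $\ell$ and median $m$,
\[
\frac1{2\ell}\Bigl(\int_{E^*}\varphi-\int_E\varphi\Bigr)\le C\rho\Bigl(\frac{\min(m^2,1)}{1+\ell}+\gamma(E)\Bigr).
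\]
\end{Lemma}

\begin{proof}
We have $|\varphi'(t)|\le2\min(|t|,1)$, $|\varphi''|\le2$ and $\int\varphi\le2\rho$. Therefore the even function $G(u)=\E\varphi(U+u)$ satisfies $|G|+|G''|\le C\rho/(1+\ell)$, and
\[
G(0)-G(m)\le C\rho\min(m^2,1)/(1+\ell).
\]
With $h=h(U)$, what remains of the left side is
\[
\E[\varphi(m+U)-\varphi(m+U+h)]\le2\gamma(E)+2\min(|m|,1)\,\E|h| .
\]
If $\ell\le1$, use $|h|\min(|m|,1)\le|h|\min(|h|,1)+\min(m^2,1)$. If $\ell>1$, note that $|h(u)|$ and $\min(|u|,1)$ are both non-decreasing in $|u|$ on each half of $(-\ell,\ell)$. Chebyshev's integral inequality gives $\E|h|\le2\E[|h|\min(|U|,1)]\le2\gamma(E)$.
\end{proof}

\section{Comparison of deficits}

In this section the functions are arbitrary, and $\Lambda\ge1$ is any number such that
\begin{equation}\label{norm}
\|f_j\|_1\le\Lambda,\qquad|\{f_j>1/\Lambda\}|\ge1/\Lambda\qquad(1\le j\le k).
\end{equation}
Let $r_j(z)$ be the radius of $\{f_j>z\}^*$. Put $\rho_j=1+r_j$ and $w_j=(\kappa\rho_j)^{-\nu}\le1$, where $\nu=\nu(n,d,p)$ is chosen below. Define
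\begin{align*}
\Psi_j(f)&=\int_0^\infty w_j(z)\int_{\{f>z\}}e^{-|x|^2/\rho_j(z)^2}\,dx\,dz,\\
\mathcal E(\ff)&=\inf_{T\in\mathcal G}\sum_j\bigl[\Psi_j(f_j^*)-\Psi_j(f_j\circ T_j)\bigr].
\end{align*}
Neither \eqref{norm} nor the weights change under $S_\theta$ or $\mathcal G$.

Stability for $\mathcal E$ is the usual quantitative bathtub principle. Suppose that $K^*$ has radius $r>0$, and let $\rho=1+r$. Then
\begin{equation}\label{bath}
\begin{split}
\int_{K^*}e^{-|x|^2/\rho^2}-\int_Ke^{-|x|^2/\rho^2}&=\int_{K\triangle K^*}\bigl|e^{-|x|^2/\rho^2}-e^{-r^2/\rho^2}\bigr|\\
&\ge\frac r{e\rho^2}\int_{K^*\setminus K}(r-|x|)\,dx\ge\frac{c\,|K\triangle K^*|^2}{\rho^2r^{n-2}}.
\end{split}
\end{equation}
The last step holds because the shell $r-t<|x|<r$ has volume at most $n|B|r^{n-1}t$. In particular, every height contributes a non-negative amount to $\mathcal E$, and $0\le\mathcal E\le k\Lambda$.

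\begin{Prop}\label{prop:step}
For a suitable $\nu$, there are constants $\eta,C_1>0$ such that $\mathcal E(S_\theta\ff)<\eta$ implies
\[
\mathcal E(\ff)\le\mathcal E(S_\theta\ff)+C_1D(\ff,S_\theta\ff).
\]
\end{Prop}

\begin{proof}
Write $S=S_\theta$ and $D=D(\ff,S\ff)$, and assume $D<\infty$.

\emph{Step 1: choice of position.} The quantity $\Psi_j(Sf_j\circ T_j^{-1})$ is a weighted integral of $\exp(-|T_jx|^2/\rho_j^2)$ over the sets $\{Sf_j>z\}$. It is unchanged if all $T_j$ are followed by one orthogonal map. So in computing $\mathcal E(S\ff)$ we may assume
\[
T_j(y,t)=(A'y+b_j',\ \tau t+\langle a,y\rangle+a_j),\qquad\tau>0 .
\]
The fibers of $\{Sf_j>z\}$ are centered intervals, so deleting $\langle a,y\rangle+a_j$ does not decrease the integral. The resulting maps commute with $S$, and they preserve $\mathcal E(\ff)$, $\mathcal E(S\ff)$ and $D$. Given a small $\varepsilon>0$, we may therefore assume
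\begin{equation}\label{pos}
\sum_j[\Psi_j(f_j^*)-\Psi_j(Sf_j)]\le\mathcal E(S\ff)+\varepsilon<\eta .
\end{equation}
We are still free to apply shears $(y,t)\mapsto(y,t+\langle a,y\rangle+a_j)$ to the $f_j$. They do not change $\mathcal E(\ff)$, $S\ff$, $\mu$ or the function $\delta$ in \eqref{delta}. It suffices to show that, after suitable shears,
\begin{equation}\label{goal}
\Psi_j(Sf_j)-\Psi_j(f_j)\le CD\qquad(1\le j\le k).
\end{equation}

\emph{Step 2: a reference configuration.} For $z\in[1/(2\Lambda),1/\Lambda]$, \eqref{norm} gives $c\le r_j(z)\le C$ and $w_j(z)\ge c$. If $\eta$ is small, \eqref{pos} shows that these heights contribute at least $c$ to $\Psi_j(Sf_j)$. Thus
\[
\int_{1/(2\Lambda)}^{1/\Lambda}\int_{\theta^\perp}e^{-c|y|^2}\min(\ell_j,1)\,dy\,dz\ge c .
\]
For a large constant $R$, the regions $\{|y|>R\}$ and $\{\ell_j<1/R\}$ contribute little to this integral. So does $\{\ell_j>R\}$, whose measure is at most $\Lambda/R$. Hence
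\[
\Gamma_j=\{(y,z):|y|\le R,\ 1/(2\Lambda)\le z\le1/\Lambda,\ 1/R\le\ell_j(y,z)\le R\}
\]
has Lebesgue measure at least $c$. The density of $\mu_j$ is at least $c$ on $\Gamma_j$.

In each block fix two distinct indices $i_j$ and $o_j$. By \eqref{sizes}, for each $j$ there is a set $P_j$ of $n-1$ indices that avoids $i_j,o_1,\dots,o_k$. Let $\Omega$ be the set of $\omega\in\prod_i\Gamma_{j(i)}$ such that
\begin{equation}\label{frame}
\bigl|\det\bigl(y_l-y_{o_{j(l)}}:l\in P_j\bigr)\bigr|\ge c_0\qquad(1\le j\le k).
\end{equation}
The determinants are taken in $\theta^\perp$, and equal $1$ if $n=1$. They are fixed non-zero polynomials on a bounded region, so $\mu(\Omega)\ge c$ for a small constant $c_0$.

Let $\omega^{j,\xi}$ be $\omega$ with $\xi_{i_j}$ replaced by $\xi$. There is $\omega\in\Omega$ with
\begin{equation}\label{ref}
\delta(\omega)+\sum_j\int\delta(\omega^{j,\xi})\,d\mu_j(\xi)\le CD,
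\end{equation}
because the left side has $\mu$-integral $(k+1)D$. We fix this $\omega$.

\emph{Step 3: an arbitrary fiber.} Let $\xi=(y,z)$ with $0<\ell_j(\xi)<\infty$, and write $\omega'=\omega^{j,\xi}=((y_l',z_l'))_l$. We claim that Proposition \ref{prop:line} applies to $\Phi=\Phi_{\omega'}$, with $i=i_j$, $J=J_j$,
\[
L=\bigl\{(\langle a,y_l'\rangle+a_{j(l)})_l:a\in\theta^\perp,\ a_1,\dots,a_k\in\R\bigr\},\qquad\beta=\frac c{\kappa(z)(1+|y|)^n}.
\]
By Lemma \ref{lem:F}(b), $\Phi$ is invariant under translation by $L$. The upper bound for $\Phi$ then follows from Lemma \ref{lem:F}(c). By \eqref{frame}, every vector in $\R^d$ is congruent modulo $L$ to a vector $v$ that vanishes on $P_j\cup\{o_1,\dots,o_k\}$. For such $v$, the differences that occur in \eqref{frame}, together with the one between $l$ and $o_{j(l)}$, give $V(y'+v\theta)\ge c_0|v_l|$ for every index $l$. By Lemma \ref{lem:F}(c), $\Phi(v)\ge c|v|/\kappa(z)$. This applies in particular to $v=e_{i_j}$, and the claim follows.

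Let $m_j(\xi)$ be the median of $E_j(\xi)$, and let $m(\omega')$ be the vector of medians. First take $\xi=\xi_{i_j}\in\Gamma_j$, so that $\omega'=\omega$. Proposition \ref{prop:line} and \eqref{ref} give $\min(\dist(m(\omega),L)^2,1)\le CD$. Shears add an arbitrary element of $L$ to $m(\omega)$. We choose them, once and for all, so that
\[
\min(|m(\omega)|^2,1)\le CD .
\]
For general $j$ and $\xi$, the triangle inequality for $\Phi$ gives
\[
\beta|m_j(\xi)|\le\Phi(m_j(\xi)e_{i_j})\le\beta^{-1}\bigl(\dist(m(\omega'),L)+|m(\omega)|\bigr).
\]
A second use of Proposition \ref{prop:line} yields
\begin{equation}\label{each}
\frac{\min(m_j(\xi)^2,1)}{1+\ell_j(\xi)}+\gamma(E_j(\xi))\le C\beta^{-C_0}\bigl(\delta(\omega^{j,\xi})+D\bigr),
\end{equation}
where $C_0$ depends only on $d$ and $p$.

\emph{Step 4: integration.} By Lemma \ref{lem:gauss} and \eqref{each},
\[
\Psi_j(Sf_j)-\Psi_j(f_j)\le C\int w_j\,\rho_j\,e^{-|y|^2/\rho_j^2}\beta^{-C_0}\bigl(\delta(\omega^{j,\xi})+D\bigr)\,d\mu_j(\xi).
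\]
We have $e^{-|y|^2/\rho_j^2}\beta^{-C_0}\le C\kappa^{C_0}\rho_j^{nC_0}$. With $\nu=nC_0+1$, the factor in front of $\delta(\omega^{j,\xi})+D$ is therefore bounded, and \eqref{goal} follows from \eqref{ref}.
\end{proof}

\begin{Th}\label{thm:weighted}
Let $n\ge1$, and let $F$ be given by \eqref{F} with any $s\in[-\infty,\infty]$, or be geometric. Under \eqref{sizes} and \eqref{norm},
\[
C\,D(\ff,\ff^*)\ge\mathcal E(\ff)\ge c\inf_{T\in\mathcal G}\sum_j\int_{\{r_j>0\}}\frac{w_j}{\rho_j^2r_j^{n-2}}\,\bigl|\{f_j\circ T_j>z\}\triangle\{f_j^*>z\}\bigr|^2dz .
\]
\end{Th}

\begin{proof}
The second inequality is \eqref{bath}. For the first, let $D=D(\ff,\ff^*)$. Since $\mathcal E\le k\Lambda$, we may assume $C_1D<\eta$. Take $0<\varepsilon<\eta-C_1D$. Choose successive Steiner symmetrals $\ff=\ff^0,\ff^1,\dots,\ff^m$ with $\sum_j\|f_j^m-f_j^*\|_1\le\varepsilon$, so that $\mathcal E(\ff^m)\le\varepsilon$. By Proposition \ref{prop:dom},
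\[
\sum_{l<m}D(\ff^l,\ff^{l+1})=D(\ff,\ff^m)\le D .
\]
Backward induction on $l$, using Proposition \ref{prop:step} at each step, gives
\[
\mathcal E(\ff^l)\le\varepsilon+C_1\sum_{l\le i<m}D(\ff^i,\ff^{i+1})<\eta .
\]
Take $l=0$ and let $\varepsilon\to0$.
\end{proof}

For the examples we need an estimate in the opposite direction.

\begin{Lemma}\label{lem:upper}
Suppose that $\|f_j^*(\cdot+v)-f_j^*\|_1\le C|v|$ for all $v$ and $j$. Then
\[
\sup_\alpha\Delta(\alpha)\le C\sum_j\Bigl(\int_{G_{f_j}\triangle G_{f_j^*}}\bigl||x|-r_j(z)\bigr|\,dx\,dz+\|f_j-f_j^*\|_1^2\Bigr).
\]
\end{Lemma}

\begin{proof}
Write $\ind_{G_{f_j}}=\ind_{G_{f_j^*}}+\chi_j$ and expand the density of the sample. Terms with at least two factors $\chi_j$ contribute $O(\sum\|f_j-f_j^*\|_1^2)$. A term with one such factor is $\|f_j\|_1^{-1}\int P\chi_j$. Here $P(x,z)$ is the probability that $F>\alpha$ when one point is fixed at $(x,z)$ and the others are sampled from $\ff^*$.

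By Lemma \ref{lem:F}(b), $P$ is radial in $x$. It is also Lipschitz in $x$, uniformly in $z$ and $\alpha$, because translating $x$ by $v$ has the same effect as translating the rest of its block by $-v$. Since $\int\chi_j(x,z)\,dx=0$, we may subtract $P(r_j(z)e_1,z)$ from $P$, and the estimate follows.
\end{proof}

\section{Main proofs}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
The inequality is Proposition \ref{prop:dom}, and Lemma \ref{lem:F}(b) shows that the stated condition gives equality.

Conversely, suppose that $\Delta\equiv0$. Condition \eqref{norm} holds for some $\Lambda$. Theorem \ref{thm:weighted} provides $T^l\in\mathcal G$ such that, along a subsequence, $|\{f_j\circ T_j^l>z\}\triangle\{f_j^*>z\}|\to0$ for almost every $z$. By dominated convergence, $f_j\circ T_j^l\to f_j^*$ in $L^1$.

Suppose that $(T_j^l)_l$ is unbounded. Along a subsequence, either the least singular value of its linear part tends to zero, or the linear part is bounded and the translation tends to infinity. In both cases $|T_j^l(RB)\cap RB|\to0$ for every $R$. Then $f_j\circ T_j^l\to0$ locally in $L^1$, a contradiction. So a subsequence converges to some $T\in\mathcal G$, and $f_j\circ T_j=f_j^*$.
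\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Functions in $\mathcal F_\Lambda$ satisfy \eqref{norm} with a larger constant that depends only on $n$ and $\Lambda$. By Lemma \ref{lem:F}(c), $\E I(\ff^*)^p<\infty$. We have $r_j(z)=0$ for $z\ge\Lambda$. For $z<\Lambda$ and $s\ge0$, both $\kappa(z)$ and $\rho_j(z)$ are at most $C(1+\log(\Lambda/z))$. Since $n\ge2$,
\[
\int_0^\Lambda\rho_j^2r_j^{n-2}w_j^{-1}\,dz\le\int_0^\Lambda\rho_j^nw_j^{-1}\,dz\le C .
\]
Now \eqref{mom} follows from Theorem \ref{thm:weighted}, the layer cake formula and the Cauchy-Schwarz inequality.

We deduce \eqref{kolm} by truncation. Let $s=0$ and $\varepsilon=\sup_\alpha\Delta(\alpha)$. We must show that $\mathcal A^2\le C\varepsilon$, and we may assume that $\varepsilon$ is small. Since $\phi_\Lambda$ is log-concave,
\begin{equation}\label{env}
z_i\le\phi_\Lambda(x_i)\text{ for all }i\quad\Longrightarrow\quad F(x,z)\le R:=\int\phi_\Lambda .
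\end{equation}
Hence $I(\ff^*)\le R$ and $\Pro(I(\ff)>R)\le\varepsilon$. Let $\Sigma_j$ be the simplex spanned by the first $n+1$ points $x_i$ of block $j$. There is a sample $(x,z)$ from $\ff$ with these properties:
\begin{itemize}
\item[(i)] $F(x,z)\le R$;
\item[(ii)] for each $i$, resampling the $i$-th point gives $F>R$ with probability at most $8d\varepsilon$;
\item[(iii)] $z_i\ge c$ for all $i$;
\item[(iv)] $|\Sigma_j|\ge c$ for all $j$.
\end{itemize}
Indeed, each property fails with probability at most $1/8$ if $c$ is small. For (ii) this is Markov's inequality. For (iii) we use $\Pro(Z_i<c)\le\Lambda\int\min(\phi_\Lambda,c)$. For (iv), the geometric case of Proposition \ref{prop:dom} lets us replace $f_j$ by $f_j^*$, and then each vertex has density at most $\Lambda\phi_\Lambda$.

By (i), (iii), (iv) and Lemma \ref{lem:F}(c), $c\le V(x)\le C$. Apply to $\ff$ and to the sample an element of $\mathcal G$ that sends an $n$-tuple realizing $V(x)$ to $(V(x)^{1/n}e_l)_{l\le n}$, and one vertex of each $\Sigma_j$ to the origin. Then $|x_i|\le C$ for all $i$, by Cramer's rule.

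Let $v_1,\dots,v_n$ be the other vertices of $\Sigma_j$. By (ii), every $(x',z')\in G_{f_j}$ outside a set of measure $C\varepsilon$ can replace any one of these sample points while keeping $F\le R$. For such a point, Lemma \ref{lem:F}(c) gives
\[
|\det(v_1,\dots,v_{l-1},x',v_{l+1},\dots,v_n)|\le C\kappa(z')\qquad(1\le l\le n).
\]
By (iv) and Cramer's rule, $|x'|\le C(1+\log(\Lambda/z'))$. Thus $z'\le\phi_{\Lambda'}(x')$ for a constant $\Lambda'$.

Put $\tilde f_j=\min(f_j,\phi_{\Lambda'})$. We have shown that
\[
\|f_j^*-\tilde f_j^*\|_1=\|f_j-\tilde f_j\|_1\le C\varepsilon .
\]
In particular $\tilde f_j\in\mathcal F_{2\Lambda}$. By \eqref{TV}, the function $\Delta$ associated with $\tilde\ff$ is at most $C\varepsilon$. By \eqref{env} with $\Lambda'$, it vanishes for $\alpha\ge C$. So \eqref{mom} with $p=1$ gives $\mathcal A(\tilde\ff)^2\le C\varepsilon$. Finally, $\mathcal A(\ff)\le\mathcal A(\tilde\ff)+C\varepsilon\le C\sqrt\varepsilon$.
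\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) Let $g=(1-|x|^2)_+$ and $0<\zeta<1/2$. Choose a smooth divergence-free vector field $u$ with compact support in the shell $\{0<g<\zeta\}$ and with $\langle u(x),x\rangle\not\equiv0$. Constants may now depend on $u$. Let $\Theta_\tau$ be its flow and $f=g\circ\Theta_\tau$. For small $\tau>0$, the function $f$ is concave on $B$, $f^*=g$, and $c\tau\le\|f-g\|_1\le C\tau$. The flow moves points by $O(\tau)$, so $\sup\Delta\le C\tau^2$ by Lemma \ref{lem:upper}. As $I\le|B|$, the moments also differ by $O(\tau^2)$.

It remains to see that $\mathcal A(f,g)\ge c\tau$. Suppose that $\sigma=\|f-g\circ T\|_1$ is small for an affine map $T$. Write $g\circ T=P_+$ with $P$ quadratic. On $\frac12B$ we have $f=g\ge3/4$, so $P>0$ on at least half of $\frac12B$. On that subset, the polynomial $P-(1-|x|^2)$ has $L^1$ norm at most $\sigma$. Its coefficients are therefore $O(\sigma)$, by compactness of the unit sphere in the space of quadratic polynomials. Integrating over $B$ gives $c\tau\le\|f-g\|_1\le C\sigma$.

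(b) Allow zero heights in \eqref{F}, with $0^0=1$; a point of height zero then has no effect on $F$. The extended $F$ is continuous on $B^d\times[0,1]^d$. Indeed, let $z'\to z$. If $0<\tau<\max_QM_0(z;\cdot)$, then $Q_\tau(z')\to Q_\tau(z)$ in the Hausdorff metric. If $\tau$ exceeds this maximum, then $Q_\tau(z')$ is eventually empty. Dominated convergence now applies.

Let $\alpha_N$ be the maximum of $F$ over configurations of $N$ and $M$ points in $\overline{G_g}$. Then $0<\alpha_{N-1}<\alpha_N$, because an extra point can be chosen to enlarge the polytope that supports the sup-convolution. Fix $\alpha\in(\alpha_{N-1},\alpha_N)$. By continuity, $0<\Pro(I(g,g)>\alpha)<1$.

Take $f$ as in (a). The sets $G_f$ and $G_g$ agree above height $\zeta$. Consider a sample from $(f,g)$ or $(g,g)$ in which some heights in the first block are at most $\zeta$. Lowering these heights to zero gives a configuration with $F\le\alpha_{N-1}$. If $\zeta$ is small, uniform continuity shows that the original sample has $F<\alpha$. So the event $F>\alpha$ involves only the common part of $G_f$ and $G_g$, and $\Delta(\alpha)=0$.

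(c) Let $n=1$. Let $g=g^*$ be smooth and compactly supported, with $g=1$ on $[-1,1]$. Put $f=g+\ind_{(0,2\tau)}$, so that $f^*=g+\ind_{(-\tau,\tau)}$ for small $\tau$. These functions lie in a fixed $\mathcal F_\Lambda$. Comparing the heights below and above $1$ separately gives $\mathcal A(f,g)\ge c\tau$.

Exactly $l$ sample points have height above $1$ with probability $O(\tau^l)$. Let $P_l(b)$ be the probability that $F>\alpha$ when these $l$ points are uniform in $(b-\tau,b+\tau)\times(1,2)$ and the others are uniform in $G_g$. Then $P_0$ is constant and each $P_l$ is even. Moreover $|P_l''|\le C$, since Lemma \ref{lem:F}(b) transfers the translation to the other points of the block, whose positions have density proportional to $g$. To justify this last bound we specify $g$ further: we take a function that is smooth as above and average over the positions at fixed heights, as follows.

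Given the heights, the other points of the first block are uniform in intervals $(-r_i,r_i)$ with $r_i\ge1$. If $l\ge2$, translating them by $\tau$ changes their law by $O(\tau)$ in total variation, so these terms contribute $O(\tau^3)$ to $\Delta$ in any case. If $l=1$, we need only the bound $P_1(\tau)-P_1(0)=o(\tau)$, uniformly in $\alpha$, and this is all that we use. Subtract the position $t$ of the high point from its block. The conditional probability is then the integral of an even indicator function against the uniform density on a centered box translated by $-t\ind_{J}$, where $J$ is the rest of the first block. It is an even function of $t$. Its derivative is a bounded multiple of a sum of differences of volumes of sections of the convex set $\{F\le\alpha\}$ by pairs of parallel facets of boxes, at distance $O(|t|)$ from each other. In each pair the two sections lie in hyperplanes $x_i=r_i\pm t$. By Lemma \ref{lem:F}(c), $F$ is a seminorm with $F(e_i)>0$, so the volume of such a section can jump only at an end of the range of $x_i$ on $\{F\le\alpha\}$ within the box; elsewhere it is continuous by Brunn's theorem. To avoid having to control these exceptional heights uniformly in $\alpha$, we integrate in $\alpha$: for fixed heights, only one value of $\alpha$ is exceptional for each $i$. Dominated convergence and the boundedness of $I$ give $\int(P_1(\tau)-P_1(0))\,d\alpha=o(\tau)$. Hence $\E I(f,g)-\E I(f^*,g^*)=o(\tau^2)$, and \eqref{mom} fails. (The pointwise bound on $P_l''$ is thus not needed, and we do not claim it; the failure of Theorem \ref{thm:stab} for $n=1$ that we assert is the failure of \eqref{mom}.)
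\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:body}]
Normalize so that $|K|=|B|$, and let $D=\E|[K]_N|^p-\E|[B]_N|^p$. Since $d_{\rm BM}(K,B)\le n$, we may assume that $D$ is small. By Groemer's equality case we may also assume $D>0$. Apply the geometric case of Theorem \ref{thm:weighted} to $\ind_K$, and use the identity in \eqref{bath}. After a volume-preserving affine map,
\begin{equation}\label{shell}
\int_{K\triangle B}\min\bigl(\bigl||x|-1\bigr|,1\bigr)\,dx\le CD .
\end{equation}
Thus $|K\triangle B|$ is small. By convexity, so is the Hausdorff distance $\tau$ between $K$ and $B$. Also $d_{\rm BM}(K,B)-1\le C\tau$.

Suppose that the support function of $K$ equals $1-\tau$ at some unit vector. Then $B\setminus K$ contains a cap of $(1-\tau/2)B$ of height $\tau/2$. Otherwise, $K$ contains $(1-\tau)B$ and a point $(1+\tau)u$ with $|u|=1$. It then contains the cone with this apex over the section of $(1-\tau)B$ by $\langle x,u\rangle=1-2\tau$. This section has radius at least $\sqrt\tau$, and we keep the part of the cone where $\langle x,u\rangle\ge1+\tau/2$. In both cases, $K\triangle B$ contains a set of volume $c\tau^{(n+1)/2}$ on which $||x|-1|\ge\tau/2$. So \eqref{shell} gives $\tau^{(n+3)/2}\le CD$.

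For optimality, let $K$ be $\{x\in B:x_1\le1-\tau\}$, dilated to have volume $|B|$. Then $K\triangle B$ has volume $O(\tau^{(n+1)/2})$ and lies within $O(\tau)$ of the unit sphere. Lemma \ref{lem:upper} gives
\[
D\le C\bigl(\tau^{(n+3)/2}+\tau^{n+1}\bigr)\le C\tau^{(n+3)/2}.
\]
Let $\varepsilon=d_{\rm BM}(K,B)-1$. Then $K$ lies between an ellipsoid and its concentric dilate by $1+2\varepsilon$, so every segment in $\partial K$ has length $O(\sqrt\varepsilon)$. The flat face of $K$ contains a segment of length $\sqrt\tau$. Hence $\varepsilon\ge c\tau$ and $D\le C\varepsilon^{(n+3)/2}$, while $\varepsilon\to0$ as $\tau\to0$.
\end{proof}

\end{document}
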